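\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{\bf\Large Good-Turing bounds for the cuts of a random $k$-out subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a random $k$-out subgraph, every vertex of a graph draws $k$ of its edges. The edges that join different components of the sample form a missing mass $M_k$. Holm, King, Thorup, Zamir and Zwick conjectured, and Chen and Chen recently proved, that $M_k$ has mean $O(n/k)$ for simple graphs on $n$ vertices and all $k\geq2$. We determine the order of its worst-case quantiles. With probability at least $1-e^{-t}$ one has $M_k=O((n+\Delta t)/k)$, where $\Delta$ is the largest degree, and this is sharp. We then show that the sample controls all cuts simultaneously. If the degrees are within a factor $e^{O(k)}$ of each other, then with the same probability every cut crossed by $N$ draws has $O((n+\Delta t+\Delta N)/k)$ edges. Thus two draws per vertex of a regular graph retain a constant fraction of the expected number of draws in every cut with more than $Cn$ edges. Both results hold for weighted graphs. The proofs treat components as features, and use the Good-Turing identity to obtain a differential inequality for a log-Laplace transform.
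\end{abstract}

\section{Introduction}\label{sec1}

The $k$-out model is a local scheme for sampling the edges of a graph. Each vertex draws $k$ neighbours at random, independently of the other vertices, and the sample $G_k$ is the undirected graph formed by the edges drawn. No vertex needs to know more than its own neighbourhood. The model has long been studied on complete and dense graphs (e.g., \citet{FF} and \citet{FJ}). On arbitrary graphs it is used to compute spanning forests (\citet{HKTZZ}) and edge connectivity (\citet{GNT}), and a variant of it builds sparse communication networks (\citet{BCNPT}).

Let $w(u,v)$ be the weight of the edge $uv$, so that $w(u,v)\in\{0,1\}$ for a simple graph. We are interested in the connections that the sample has failed to discover, whose total weight is
\begin{equation}\label{missing}
M_k=\sum_{\{u,v\}}w(u,v)\,\I\{u\text{ and }v\text{ lie in different components of }G_k\}.
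\end{equation}
We call $M_k$ the missing mass. In an algorithm it measures the work left after the components of $G_k$ have been contracted. It concerns the cuts that receive no draw. More generally, we ask how heavy a cut can be if it receives few draws, when the cut may be chosen after the sample has been seen.

For simple graphs on $n$ vertices and $k\geq c\log n$, \citet{HKTZZ} proved that $\E M_k=O(n/k)$, with an exponential tail on the scale $n/k$. They conjectured that the bound on the mean holds for constant $k$. \citet{CC} proved the conjecture for every $k\geq2$; it fails for $k=1$. Two questions remain, and as far as we know neither has been answered. The first is whether the exponential tail also survives for constant $k$. The bound on the mean, applied to independent parts of the sample, gives only $\Prob(M_k>sn)\leq(C/s)^{\lfloor k/2\rfloor}$. The second is whether a constant number of draws preserves the size of large cuts, rather than merely meeting them. The sampling theorem of \citet{Kar} needs an expected number of order $\log n$ of sampled edges in every cut. The linear-size sparsifiers of \citet{BSS} require a global computation, and those of \citet{BST} allow an error proportional to the number of vertices on one side of the cut times the degree. For local sampling, the preservation of expansion is known in the complete graph, by the argument of \citet{Pin}, and in dense spectral expanders with a large constant number of draws (\citet{BCNPT}).

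We answer the first question for all weighted graphs, with a matching lower bound. We answer the second with no logarithmic loss whenever the degrees are within a factor $e^{O(k)}$ of each other, and with a loss logarithmic in their ratio otherwise. Our starting point is the method of \citet{ABCF} for feature allocation models. They express the expected mass of unseen features through the features seen once, as in \citet{Goo}, and control deviations by bounding a log-Laplace transform. Here the features seen by a vertex are the components formed by the draws of all the other vertices. These features are dependent, so the transform does not factorize. We apply the Good-Turing identity under an exponential weight and obtain a differential inequality instead.

Several ingredients have antecedents. Leave-one-out proofs of the sampling lemma of \citet{KKT} and of its relatives appear in \citet{Cha} and \citet{GW}. The proof of \citet{CC} uses switchings to relate \eqref{missing} to bridges and to a degree-weighted potential on components. Bridges, exchanges of draws and such a potential also occur below, and we claim no priority for them, although we do not use their theorem. Differentiation in the sampling rate follows \citet{Rus}, and the integration of the resulting inequality is in the spirit of Herbst's argument (\citet{BLM}). Passing from empty cuts to sparse cuts by thinning is an idea from percolation (\citet{ACCFR}); see \citet{CHS} for recent uses of thinning.

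Section \ref{sec2} presents the Good-Turing identity, the optimal tail bound for $M_k$ and a consequence for feature allocation models. Section \ref{sec3} gives the bound for all cuts. Section \ref{sec4} discusses the choice of $k$, and Section \ref{sec5} lists what is left open. The proofs are collected in Appendix \ref{app}.

\section{A Good-Turing bound for $M_k$}\label{sec2}

Let $V$ be a set of $n$ vertices, with weights $w(u,v)=w(v,u)\geq0$ and $w(v,v)=0$. We assume that every degree $d(v)=\sum_uw(v,u)$ is positive, and set $p(v,u)=w(v,u)/d(v)$. When an argument of $w$ or $p$ is a set, we sum over that set. Each vertex $v$ makes $k$ draws from $p(v,\cdot)$, and all draws are independent. Our bounds depend on
\[
W=\sum_{v}\max_uw(v,u),\qquad \Delta=\max_vd(v),\qquad \rho=\frac{\Delta}{\min_vd(v)}.
\]
One always has $\Delta\leq W$, and $W=n$ for a simple graph. For any multigraph $H$ on $V$ we write $M(H)$ for the weight of the pairs lying in different components of $H$, so that $M_k=M(G_k)$.

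\subsection{Components as features}\label{features}

Fix a total order on $V$, and order disjoint sets by their largest elements. Given a vertex $v$, remove its own draws from the sample. Let $F_0$ be the component of $v$ in the remaining graph. Let $Y_1,Y_2,\ldots$ be independent draws from $p(v,\cdot)$, and let $F_i$ be the component of $Y_i$ in that graph.

Among the first $m$ draws, we call an index $i\in\{1,\ldots,m\}$ a \emph{singleton} if $F_i\neq F_l$ for all $l\in\{0,\ldots,m\}\setminus\{i\}$. We call it \emph{leading} if $F_i>F_l$ for all such $l$. Let $K_{m,1}$ be the number of singletons, and let $I_m\in\{0,1\}$ be the number of leading indices. All these variables depend on $v$.

Regard $Y_1,\ldots,Y_k$ as the draws of $v$. An edge between two components of $G_k$ can be counted from both of its ends, or only from the end whose component is lower in the order. By exchangeability of the $Y_i$'s, the two counts give
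\begin{equation}\label{GT}
2\,\E M_k=\sum_vd(v)\frac{\E K_{k+1,1}}{k+1},\qquad \E M_k=\sum_vd(v)\frac{\E I_{k+1}}{k+1}.
\end{equation}
The first equation is the Good-Turing identity. Together, they say that on average there are only two singletons for each leading index. If $k+1\geq3$, then a leading index must often be accompanied by a repeated component. This is why the threshold is $k=2$, and the proof proceeds by bounding the weight of these repetitions.

\subsection{Optimal tails of $M_k$}

The following theorem gives upper and lower bounds for the quantiles of the missing mass.

\begin{thm}\label{thm1}
There is an absolute constant $b>0$ such that the following holds for every $k\geq2$.
\begin{itemize}
\item[i)] For every weighted graph, $\log\E\exp(bkM_k/\Delta)\leq5W/\Delta$. Hence, for every $t\geq0$,
\[
\Prob\left(M_k>\frac{5W+\Delta t}{bk}\right)\leq e^{-t}.
\]
\item[ii)] Let $d\geq3k$ be an integer, let $n$ be a multiple of $2(d+1)$, and let $1\leq t\leq kn$. There is a simple graph on $n$ vertices, with degrees between $d$ and $2d+1$, for which
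\[
\Prob\left(M_k\geq\frac{n+dt}{32k}\right)\geq e^{-t}.
\]
\end{itemize}
\end{thm}

The proof is in Appendices \ref{appForest}--\ref{appThm1}. In the range of part ii), the worst-case quantile of level $1-e^{-t}$ over simple graphs therefore has exact order $(n+\Delta t)/k$. At $t=kn$ this is the order of the total number of edges.

By Jensen's inequality, part i) gives $\E M_k\leq5W/(bk)$. This contains the theorem of \citet{CC} and extends it to weighted graphs. For simple graphs, part i) also shows that the bound $M_k=O(n/k)$ fails with probability at most $e^{-n/\Delta}$. When $\Delta=o(n)$, this improves the tail bound of \citet{HKTZZ} even for $k\geq c\log n$. Their sampling is without replacement, but part i) applies to it as well. Indeed, the distinct draws of $v$ can be completed to a uniform set of $\min\{k,d(v)\}$ neighbours, and adding edges cannot increase $M$.

\subsection{Back to feature allocation models}

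The weights allow us to treat observations that link more than two vertices. Let an individual display a random set $Y\subseteq V$ of at least two features, with an arbitrary law such that $p_v=\Prob(v\in Y)>0$ for all $v$. For each feature $v$, sample $k\geq2$ individuals from the conditional law given $v\in Y$. Link two features if a sampled individual displays both, and call the resulting components clusters. Let $\nu$ be the number of clusters met by a new individual.

Set $w(u,v)=\E[\I\{u,v\in Y\}/(|Y|-1)]$ for $u\neq v$, so that $d(v)=p_v$. From each individual sampled for $v$, keep one uniformly chosen feature other than $v$. This produces a copy of $G_k$ whose components refine the clusters. A set $Y$ that meets $\nu$ clusters contains at least $|Y|(\nu-1)/2$ separated pairs. By Theorem \ref{thm1}, with probability at least $1-e^{-t}$,
\[
\E(\nu-1\mid\text{sample})\leq2M_k\leq\frac{2}{bk}\Big(5W+t\max_vp_v\Big).
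\]
No independence between the features of an individual is required.

\section{A simultaneous confidence bound for all cuts}\label{sec3}

For a partition $\cP$ of $V$, let $w(\cP)$ be the weight of the pairs lying in different blocks. Let $N(\cP)$ be the number of draws, counted with multiplicity, that join different blocks. For the cut $\{S,V\setminus S\}$ we write $w(S)$ and $N(S)$. The next theorem bounds $w(\cP)$ in terms of the observed count $N(\cP)$.

\begin{thm}\label{thm2}
There is an absolute constant $C$ such that, for every weighted graph, every $k\geq2$ and every $t\geq0$, with probability at least $1-e^{-t}$ all partitions $\cP$ of $V$ satisfy
\[
w(\cP)\leq\frac{C}{k}\left\{W+\Delta t+\Delta\left(1+\frac{\log\rho}{k}\right)N(\cP)\right\}.
\]
\end{thm}

The proof, given in Appendix \ref{appThm2}, deletes the draws that cross the worst cut and compares the result with a thinned sample, to which the bound of Theorem \ref{thm1} still applies. The difficulty is that some vertices lose all their draws. We supply each of them with one by reversing other draws, and we bound the resulting change of measure.

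The factor $1+k^{-1}\log\rho$ is bounded for all $k\geq2$ if the degrees are comparable, and for all simple graphs if $k\geq\log n$. In a simple $d$-regular graph $\E N(S)=2kw(S)/d$, and the theorem reads
\begin{equation}\label{regular}
N(S)\geq\frac{\E N(S)}{2C}-\frac nd-t\qquad\text{for all }S\subseteq V.
\end{equation}
A union bound over cuts gives an error of order $n$ in place of $n/d$, which is the order of the whole sample when $k$ is constant. The examples of Theorem \ref{thm1} ii) show that the terms $W$ and $\Delta t$ in Theorem \ref{thm2} are needed. It also matters that every vertex draws. If edges are instead kept independently with probability $2k/d$, for fixed $k$ and large $d$, then a constant fraction of the vertices is isolated and \eqref{regular} fails.

For dense graphs, a weak condition on balanced cuts removes the additive error.

\begin{cor}\label{cor1}
For every $\alpha\in(0,1)$ there is $c_\alpha>0$ with the following property. Consider simple graphs on $n\to\infty$ vertices, with minimum degree at least $\alpha n$, such that
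\[
\min\{w(S)/n:\ \alpha n/2\leq|S|\leq n/2\}\to\infty.
\]
Then, for $k=2$ and with probability tending to one, $N(S)\geq c_\alpha w(S)/n$ for all $S\subseteq V$.
\end{cor}

Since $\E N(S)\leq4w(S)/(\alpha n)$, every cut receives a constant fraction of its expected count. In particular, two draws per vertex turn any dense expander into a sparse expander. The corollary also covers graphs whose conductance is barely larger than $1/n$. Two cliques joined by a perfect matching show that the condition cannot be dropped.

\section{Choosing the number of draws}\label{sec4}

\citet{HKTZZ} compute a spanning forest of a simple graph by sending to one machine first the sample and then the edges between its components. The machine receives at most $kn+M_k$ edges. Suppose that a failure probability $e^{-t}$ is prescribed. Theorem \ref{thm1} suggests taking
\[
k=2+\big\lfloor\sqrt{\Delta t/n}\big\rfloor,
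\]
for which the load is $O(n+\sqrt{n\Delta t})$. For a polynomially small failure probability this is $O(n\sqrt{\log n})$ in general, against $O(n\log n)$ in their analysis, and it is $O(n)$ if $\Delta\leq n/\log n$. Linear load for all graphs is achieved by the more involved algorithm of \citet{JN}.

\section{Concluding remarks}\label{sec5}

We have determined the worst-case tails of the missing mass of a $k$-out sample for every $k\geq2$, and extended the bound from empty cuts to all cuts. Our constants are explicit but large, and we have not optimized them. The bound \eqref{regular} is necessarily one-sided for fixed $k$, because in the complete graph some vertex is drawn about $\log n/\log\log n$ times. We leave three problems open: i) whether the term $k^{-1}\log\rho$ can be removed from Theorem \ref{thm2}; ii) whether Theorem \ref{thm1} holds for Eulerian directed graphs, where the two counts in \eqref{GT} are not available; iii) whether one individual per feature suffices when every individual displays at least three features.

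\appendix
\section{Appendix: proofs}\label{app}

Throughout, $\mu(v)=\max_uw(v,u)$, so that $W=\sum_v\mu(v)$. For disjoint sets $S$ and $S'$ we put
\[
R(S,S')=\sum_{z\in S}p(z,S').
\]
Note that $w(S,S')\leq\Delta R(S,S')$.

\subsection{An inequality for rooted forests}\label{appForest}

Let $T$ be any rooted forest with vertex set $V$. Let $S_v$ consist of $v$ and its descendants, and let $S_v'$ be the rest of the tree containing $v$.

\begin{lemma}\label{forest}
For every $r\geq1$,
\[
\sum_{v:\,R(S_v,S_v')\leq r}w(v,S_v)\leq61\,rW+\frac{M(T)}{14}.
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=1/56$. Call $v$ \emph{light} if $R(S_v,S'_v)\leq r$. For light $v$, say that $z\in S_v$ is \emph{settled at} $v$ if $p(z,S_v')\leq\varepsilon$. At most $r/\varepsilon$ vertices of $S_v$ are not settled at $v$. If $z$ is settled at some light vertex, let $a(z)$ be the one farthest from the root, and put $u_z=p(z,S'_{a(z)})\leq\varepsilon$. Summing over these $z$, define
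\[
U=\sum_zw(z,S'_{a(z)})=\sum_zu_zd(z)=\sum_z\sum_yu_zw(z,y).
\]

Consider the terms $w(v,z)$ with $v$ light and $z\in S_v$. Those in which $z$ is not settled at $v$ add up to at most $(r/\varepsilon)\sum_v\mu(v)$. Those with $v=a(z)$ add up to at most $\sum_z\mu(z)$. In every other term $v$ is a strict ancestor of $a(z)$, and hence $v\in S'_{a(z)}$. Therefore
\begin{equation}\label{f1}
\sum_{v\text{ light}}w(v,S_v)\leq rW/\varepsilon+W+U.
\end{equation}

We now divide the terms $u_zw(z,y)$ of $U$ into five classes.
\begin{itemize}
\item[a)] The vertices $y$ and $z$ lie in different trees. These terms add up to at most $2\varepsilon M(T)$.
\item[b)] $y\in S'_{a(z)}$. These terms add up to at most $\varepsilon U$.
\item[c)] $y\in S_{a(z)}$ is not settled at $a(z)$. For each $z$ these terms add up to at most $\varepsilon(r/\varepsilon)\mu(z)$, giving $rW$ in total.
\end{itemize}
In the remaining terms $y$ is settled at $a(z)$. Then $a(y)$ is defined and $S_{a(y)}\subseteq S_{a(z)}$.
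\begin{itemize}
\item[d)] $z\in S'_{a(y)}$. These terms add up to at most $\varepsilon\sum_yw(y,S'_{a(y)})=\varepsilon U$.
\item[e)] $z\in S_{a(y)}$. Here $u_z\leq p(z,S'_{a(y)})$, because $S'_{a(z)}\subseteq S'_{a(y)}$. For each $y$ these terms add up to at most $\mu(y)R(S_{a(y)},S'_{a(y)})\leq r\mu(y)$, giving $rW$ in total.
\end{itemize}
Thus $U\leq2\varepsilon M(T)+2\varepsilon U+2rW$, and so $U\leq4\varepsilon M(T)+4rW$. Substituting in \eqref{f1} proves the lemma.
\end{proof}

\subsection{The log-Laplace transform with one or two draws}\label{appLaplace}

Let $G_{1+\theta}$ be the sample in which each vertex independently makes two draws with probability $\theta$, and one draw otherwise. On the complete graph, a model of this kind is studied by \citet{SY}. The aim of this subsection is the following bound.

\begin{prop}\label{core}
With $b_0=500^{-2}$, one has $\log\E\exp\{b_0M(G_{3/2})/\Delta\}\leq4W/\Delta$.
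\end{prop}

Fix $\theta\in[1/4,1/2]$ and $\lambda>0$, and write $H=G_{1+\theta}$ and $M=M(H)$. Define
\[
\Lambda(\lambda,\theta)=\E e^{\lambda M},\qquad D=-\partial_\theta\Lambda.
\]
For a vertex $v$ we use the notation of Section \ref{features}, with $H$ as the sample. The draws of $v$ in $H$ are $Y_1,\ldots,Y_\kappa$, where $\kappa\in\{1,2\}$ is independent of the $Y_i$'s and of the draws of the other vertices. For a set $J$ of indices, let $M[J]$ be the missing mass when the draws of $v$ are replaced by $(Y_i)_{i\in J}$. Put
\[
\Omega_m=\exp(\lambda M[1,\ldots,m]).
\]
This weight is symmetric in $Y_1,\ldots,Y_m$ and nonincreasing in $m$. Sums over $F\neq F'$ run over ordered pairs of components of $H$. Adding an edge between $F$ and $F'$ lowers $M$ by exactly $w(F,F')$.

The first lemma bounds the effect of one further draw.

\begin{lemma}\label{deriv}
One has $D\geq0$, $\sum_v\E(\Omega_2-\Omega_3)\leq2D$, and
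\begin{equation}\label{d1}
\E\sum_{F\neq F'}R(F,F')\,e^{\lambda M}\big(1-e^{-\lambda w(F,F')}\big)\leq2D.
\end{equation}
\end{lemma}

\begin{proof}
Give each vertex its own parameter $\theta_v$. Then $\Lambda$ is affine in each $\theta_v$, and the chain rule gives $D=\sum_v\E(\Omega_1-\Omega_2)\geq0$.

The difference $M[1,2]-M[1,2,3]$ vanishes if $F_3\in\{F_0,F_1,F_2\}$, and equals $w(F_3,F_0\cup F_1\cup F_2)$ otherwise. It is therefore at most $\sum_{i=1,2}(M[i]-M[i,3])$. The function $1-e^{-\lambda x}$ is increasing and subadditive on $[0,\infty)$, and $M[1,2]\leq M[i]$. Hence
\[
\Omega_2-\Omega_3\leq\sum_{i=1,2}\big(e^{\lambda M[i]}-e^{\lambda M[i,3]}\big),
\]
and $\E(\Omega_2-\Omega_3)\leq2\E(\Omega_1-\Omega_2)$. Finally, the left side of \eqref{d1} equals $\sum_v\E(\Omega_\kappa-\Omega_{\kappa+1})$, which is at most $(1-\theta)D+2\theta D$.
\end{proof}

The repetitions mentioned after \eqref{GT} are measured by
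\[
B=\sum_vd(v)\,\E\left[\Omega_{\kappa+1}I_{\kappa+1}\frac{\kappa+1-K_{\kappa+1,1}}{\kappa+1}\right].
\]
The next lemma is the Good-Turing step.

\begin{lemma}\label{GTstep}
One has $\partial_\lambda\Lambda\leq7B+2\Delta D$.
\end{lemma}

\begin{proof}
We have $\partial_\lambda\Lambda=\frac12\E\sum_{F\neq F'}w(F,F')e^{\lambda M}$. Define
\[
A=\frac12\E\sum_{F\neq F'}w(F,F')\,e^{\lambda(M-w(F,F'))}.
\]
By \eqref{d1} and $w(F,F')\leq\Delta R(F,F')$, we get $\partial_\lambda\Lambda\leq A+\Delta D$. It remains to prove that $A\leq7B+\Delta D$.

Write $m=\kappa+1$. Counting each separated pair from both ends, or from its lower component, gives
\[
2A=\sum_vd(v)\E[\Omega_m\I\{m\text{ is a singleton}\}],\qquad A=\sum_vd(v)\E[\Omega_m\I\{m\text{ is leading}\}].
\]
Since $\Omega_m$ is symmetric, exchangeability yields
\begin{equation}\label{g1}
2A=\sum_vd(v)\E\left[\Omega_m\frac{K_{m,1}}m\right],\qquad A=\sum_vd(v)\E\left[\Omega_m\frac{I_m}m\right].
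\end{equation}
For $l\in\{2,3\}$ put
\[
\Gamma_l=K_{l,1}-2I_l+I_l(l-K_{l,1})=(1-I_l)K_{l,1}+(l-2)I_l\geq0.
\]
By \eqref{g1}, $\sum_vd(v)\E[\Omega_m\Gamma_m/m]=2A-2A+B=B$. Keeping only the case $m=3$, which has probability $\theta\geq1/4$, we obtain
\begin{equation}\label{g2}
\sum_vd(v)\E[\Omega_3\Gamma_3]\leq12B.
\end{equation}

Clearly $I_3\leq\Gamma_3$. If $K_{2,1}=2$, then the third draw destroys at most one singleton, so $K_{3,1}\geq1$ and $\Gamma_3\geq1$. Since $I_2\leq I_2(2-K_{2,1})+\I\{K_{2,1}=2\}$, it follows that
\[
\Omega_2I_2\leq\Omega_2I_2(2-K_{2,1})+\Omega_3\Gamma_3+(\Omega_2-\Omega_3).
\]
The second equation in \eqref{g1} now gives
\begin{align*}
A&=\sum_vd(v)\left\{\frac{1-\theta}2\E[\Omega_2I_2]+\frac\theta3\E[\Omega_3I_3]\right\}\\
&\leq B+\frac12\sum_vd(v)\E[\Omega_3\Gamma_3]+\frac\Delta2\sum_v\E(\Omega_2-\Omega_3)\leq7B+\Delta D,
\end{align*}
where the last step uses \eqref{g2} and Lemma \ref{deriv}.
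\end{proof}

\begin{lemma}\label{repeat}
For every $r\geq1$,
\[
B\leq61\,rW\Lambda+\frac1{14}\partial_\lambda\Lambda+\frac{4D}{r\lambda}.
\]
\end{lemma}

\begin{proof}
Choose a spanning tree in each component of $H$, and root it at its largest vertex. Define $S_v$ and $S_v'$ with respect to this forest. Call $v$ \emph{pivotal} if some index $i$ is leading among its $\kappa$ draws. In that case the edge $vY_i$ is a bridge of $H$ which separates $v$ from the root. It therefore belongs to the forest, and
\[
S_v=\bigcup_{0\leq l\leq\kappa,\ l\neq i}F_l,\qquad S'_v=F_i.
\]

Again let $m=\kappa+1$. By exchangeability, $B=\sum_vd(v)\E[\Omega_mI_m\I\{m\text{ is not a singleton}\}]$. The product of the two indicators equals one exactly when $v$ is pivotal and $Y_m\in S_v$. On this event $\Omega_m=e^{\lambda M}$. Hence
\[
B=\E\Big[e^{\lambda M}\sum_{v\text{ pivotal}}w(v,S_v)\Big].
\]
By Lemma \ref{forest}, the vertices with $R(S_v,S_v')\leq r$ contribute at most $61\,rW\Lambda+\partial_\lambda\Lambda/14$.

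For the other vertices, let $E_i$ be the event that $i$ is leading among the first $m$ draws and that
\[
R\Big(\bigcup_{0\leq l\leq m,\ l\neq i}F_l,\ F_i\Big)>r.
\]
If $v$ is pivotal, $Y_m\in S_v$ and $R(S_v,S_v')>r$, then $E_i$ holds for some $i\leq\kappa$. Exchanging $Y_i$ with $Y_m$, and using $\kappa\leq2$, we bound the contribution of these vertices by
\[
2\sum_vd(v)\E[\Omega_m\I\{E_m\}]=2\,\E\sum_{F<F'}w(F,F')e^{\lambda(M-w(F,F'))}\I\{R(F,F')>r\}.
\]
Now $xe^{-\lambda x}\leq(1-e^{-\lambda x})/\lambda$ for $x\geq0$, and $\I\{R>r\}\leq R/r$. By \eqref{d1}, the last display is at most $4D/(r\lambda)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{core}]
Let $\psi=\log\Lambda$. This function is smooth, with $\psi(0,\theta)=0$ and $\partial_\theta\psi\leq0$. Lemmas \ref{GTstep} and \ref{repeat} give, for every $r\geq1$,
\begin{equation}\label{pde}
\partial_\lambda\psi+\left(\frac{56}{r\lambda}+4\Delta\right)\partial_\theta\psi\leq854\,rW.
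\end{equation}
Follow the curve $\lambda=s^2/\Delta$, $\theta=1/4+125s$ for $0<s\leq1/500$, and apply \eqref{pde} with $r=1/s$. Then
\[
\frac{\mathrm d\psi}{\mathrm ds}=\frac{2s}\Delta\partial_\lambda\psi+125\,\partial_\theta\psi\leq\frac{1708\,W}\Delta+(125-112-8s)\,\partial_\theta\psi\leq\frac{1708\,W}\Delta.
\]
Integration from $0$ to $1/500$ yields $\psi(b_0/\Delta,1/2)\leq4W/\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{appThm1}

Let $G_k^*$ be obtained from $G_k$ by keeping the first draw of every vertex, and keeping each other draw independently with probability $1/2$. Put $M_k^*=M(G_k^*)$ and $b=b_0/24$. Since $M_k\leq M_k^*$, part i) follows from the next proposition and Markov's inequality. Its proof is a weighted form of the sequential argument of \citet{KKT}.

\begin{prop}\label{thin}
For every $k\geq2$, one has $\log\E\exp(bkM_k^*/\Delta)\leq5W/\Delta$.
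\end{prop}

\begin{proof}
The retained draws of index at most two form a copy $H_0$ of $G_{3/2}$. For $k=2$ the claim thus follows from Proposition \ref{core}, and we assume $k\geq3$.

For a multigraph $H$ let $\Phi(H)=\sum_F\max_{v\in F}d(v)$, where the sum is over its components. For $v\in F$ we have $d(v)\leq\sum_{u\in F}\mu(u)+w(F,V\setminus F)$. Hence $\Phi(H)\leq W+2M(H)$.

Starting from $H_0$, reveal the remaining draws one at a time, together with whether they are kept. When a draw of $v$ is next, let $x$ be the weight of the edges from $v$ to vertices that lie in other current components and have degree at least $d(v)$. Let $\xi\geq0$ be the decrease of $\Phi$ in this step. With probability $x/(2d(v))$ the draw is such an edge and is kept, and then $\xi\geq d(v)$. Put $\gamma=b_0/(2\Delta)$. Since $\gamma d(v)\leq1$,
\[
\E(e^{-\gamma\xi}\mid\text{past})\leq1-\frac{x}{2d(v)}\big(1-e^{-\gamma d(v)}\big)\leq e^{-\gamma x/4}.
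\]
Thus $\exp\{\gamma\sum(x/4-\xi)\}$, where the sum runs over the steps made so far, is a supermartingale.

At the end $\sum\xi\leq\Phi(H_0)$. Also $\sum x\geq(k-2)M_k^*$, because a pair that is separated in $G_k^*$ is counted at all $k-2$ steps of an endpoint of larger or equal degree. Therefore
\[
\E\exp\{\gamma(k-2)M_k^*/4\}\leq\E\exp\{\gamma W+2\gamma M(H_0)\}\leq e^{5W/\Delta},
\]
by Proposition \ref{core}. Since $k-2\geq k/3$, we have $\gamma(k-2)/4\geq bk/\Delta$.
\end{proof}

For part ii), take $g=n/(2(d+1))$ pairs of disjoint cliques, each clique having $d+1$ vertices. We add edges, called links, between the two cliques of each pair. If $v$ meets $x_v$ links, then it draws none of them with probability $(1+x_v/d)^{-k}\geq e^{-kx_v/d}$.

First give every pair $\lfloor d/(3k)\rfloor\geq d/(6k)$ links. Each pair remains separated with probability at least $e^{-2/3}>1/2$, independently of the others. Hence, with probability at least $1/2\geq e^{-t}$, at least $g/2$ pairs remain separated. Since $d\geq6$, this gives $M_k\geq gd/(12k)\geq n/(28k)$.

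Alternatively, place $\lfloor dt/(2k)\rfloor\geq dt/(4k)$ links in total. There is room for them, since $dt/(2k)\leq dn/2\leq g(d+1)^2$. With probability at least $e^{-t}$ none is drawn, and then $M_k\geq dt/(4k)$. As $\max\{n/28,dt/4\}\geq(n+dt)/32$, one of the two graphs has the required property. \hfill$\square$

\subsection{Proof of Theorem \ref{thm2} and of its corollary}\label{appThm2}

We view a draw as an arc directed away from the vertex that made it. The following lemma describes how to repair the vertices that have lost all their draws. Components are taken in the underlying multigraph. An isolated vertex counts as a tree, and two parallel edges count as a cycle.

\begin{lemma}\label{orient}
Consider a finite directed multigraph in which no component is a tree, and let $V_0$ be its set of vertices of out-degree zero. One can reverse a set of arcs so that all out-degrees become positive and the following holds, where $V_1\supseteq V_0$ is the set of new tails of the reversed arcs.
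\begin{itemize}
\item[i)] After the reversal every $y\in V_1$ has exactly one outgoing arc, say $y\to\pi(y)$.
\item[ii)] Every $y\in V_1$ is reached from $V_0$ by iterating $\pi$ within $V_1$. In particular, $V_1\setminus V_0\subseteq\pi(V_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Each component contains a cycle. Orienting this cycle cyclically, and a spanning forest towards it, makes all out-degrees positive. Among the sets of arcs whose reversal achieves this, choose a smallest one.

If some $y\in V_1$ had two outgoing arcs, we could restore a reversed one among them. This proves i). If $y\in V_1\setminus V_0$, then $y$ originally had an outgoing arc, which by i) has been reversed. Thus $y=\pi(y')$ for some $y'\in V_1$. Repeating this step, we either reach $V_0$ or find a directed cycle of reversed arcs. Restoring such a cycle changes no out-degree, which contradicts minimality.
\end{proof}

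Let $\delta=\min_vd(v)$, and define
\[
\lambda=\frac{bk}{2\Delta},\qquad\beta=\frac1\lambda\left(\log64+\frac1k\log\frac{2\rho}b\right),\qquad Z=\max_{S\subseteq V}\{w(S)-\beta N(S)\}.
\]
Note that $\beta\geq2\Delta/k\geq\Delta/(k-1)$. For every outcome of the draws, fix a maximizer $\hat S$. Let $E_{j,h}$ be the event that $N(\hat S)=j$ and that exactly $h$ vertices have all their $k$ draws crossing this cut. This event is empty unless $h\leq j/k$.

\begin{lemma}\label{compare}
For all integers $j,h\geq0$,
\[
\E\big[e^{\lambda w(\hat S)}\I\{E_{j,h}\}\big]\leq16^j\,\E\left[e^{\lambda M_k^*}\frac{(2M_k^*/\delta)^h}{h!}\right].
\]
\end{lemma}

\begin{proof}
Call the pairs $(v,i)\in V\times\{1,\ldots,k\}$ \emph{slots}. An outcome $\omega$ assigns to each slot the vertex drawn there. For an assignment $\eta$ on any set of slots, let $P(\eta)=\prod p(v,\eta_{v,i})$, where the product is over that set.

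Let $q$ be the law of the following random set $J$ of slots. Independently for each vertex, one uniformly chosen slot is included, and each of its other slots is included independently with probability $1/2$. By exchangeability, the draws in $J$ form a copy of $G_k^*$. A vertex avoids $l\leq k-1$ given slots with probability $(1-l/k)2^{-l}\geq4^{-l}$, because $1-l/k\geq1/(l+1)\geq2^{-l}$.

\emph{Step 1: repairing the sample.} Fix $\omega\in E_{j,h}$ with $P(\omega)>0$, and delete the $j$ crossing draws. Suppose that a component $T$ of the remaining multigraph is a tree. Then its vertices made $(k-1)|T|+1$ crossing draws. If we move $T$ to the other side of the cut, these draws stop crossing, no draw starts to cross, and the weight of the cut falls by at most $\Delta|T|$. Since $\beta(k-1)\geq\Delta$, this contradicts the choice of $\hat S$.

Lemma \ref{orient} therefore applies. Fix a reversal as in that lemma, with sets $V_0\subseteq V_1$ and map $\pi$; here $|V_0|=h$. The repaired multigraph has $kn-j$ arcs. Its out-degrees equal one on $V_1$ and are at most $k$ elsewhere. Hence
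\begin{equation}\label{size}
|V_1|\leq j/(k-1).
\end{equation}

For $y\in V_1$, let $\sigma(y)$ be the slot of $\pi(y)$ that held the arc $\pi(y)\to y$ before its reversal. We store the new arc $y\to\pi(y)$ in a slot $\tau(y)$ of $y$. We take $\tau(y)=(y,1)$ if $y\in V_0$, and otherwise we take the first slot of $y$ that lies in $\sigma(V_1)$. The arcs that were neither deleted nor reversed stay in their slots. Now exactly $j$ slots are empty, and each vertex has an occupied slot.

Call $J$ \emph{admissible} for $\omega$ if $q(J)>0$ and all its slots are occupied. The admissible sets have total probability at least $4^{-j}$. For admissible $J$, let $\eta(\omega,J)$ be the repaired assignment restricted to $J$. We identify it with its multigraph. None of its arcs crosses the cut, so $M(\eta(\omega,J))\geq w(\hat S)$. Consequently
\begin{equation}\label{c1}
\E\big[e^{\lambda w(\hat S)}\I\{E_{j,h}\}\big]\leq4^j\sum_{\omega\in E_{j,h}}\ \sum_{J\text{ admissible}}P(\omega)\,q(J)\,e^{\lambda M(\eta(\omega,J))}.
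\end{equation}

\emph{Step 2: the weight of the preimages.} Fix $J$ and an assignment $\eta$ on $J$. We claim that the outcomes $\omega\in E_{j,h}$ for which $J$ is admissible and $\eta(\omega,J)=\eta$ have total probability at most
\begin{equation}\label{c2}
4^j\,P(\eta)\,\frac{(2M(\eta)/\delta)^h}{h!}.
\end{equation}
Classify these outcomes by $V_0$, by the vertices $x_z=\omega_{z,1}$ for $z\in V_0$, by $V_1$ and by $\sigma$. For $y\in V_1$, the slot $\tau(y)$ is the only slot of $y$ in $J$. Thus $\tau(y)$ and $\pi(y)$ can be read from $J$ and $\eta$.

Within one class, $\omega$ is prescribed on three disjoint sets of slots. It agrees with $\eta$ on $J\setminus\tau(V_1)$, it equals $y$ at $\sigma(y)$ for $y\in V_1$, and it equals $x_z$ at $(z,1)$ for $z\in V_0$. By the symmetry of $w$, the class has probability at most
\begin{align*}
P(\eta)\prod_{y\in V_1}\frac{p(\pi(y),y)}{p(y,\pi(y))}\prod_{z\in V_0}p(z,x_z)
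&=P(\eta)\,\frac{\prod_{y\in V_1\setminus V_0}d(y)}{\prod_{y\in V_1}d(\pi(y))}\prod_{z\in V_0}w(z,x_z)\\
&\leq P(\eta)\,\delta^{-h}\prod_{z\in V_0}w(z,x_z).
\end{align*}
For the inequality, recall that $V_1\setminus V_0\subseteq\pi(V_1)$. All degrees in the numerator therefore cancel, leaving $h$ degrees in the denominator.

Given $V_0$, we recover $V_1$ as follows. Start with the list $V_0$. For each listed $y$ in turn, ask whether $\pi(y)\in V_1$, and append $\pi(y)$ if the answer is yes and it is not yet listed. By Lemma \ref{orient} ii), this finds $V_1$ after $|V_1|$ questions. Each $\sigma(y)$ is then one of $k$ slots. By \eqref{size}, there are at most $(2k)^{j/(k-1)}\leq4^j$ choices for $V_1$ and $\sigma$.

Finally, $z$ and $x_z$ are on opposite sides of the cut, and hence in different components of $\eta$. The ordered pairs with this property have total weight $2M(\eta)$. So the sum of $\prod_zw(z,x_z)$ over all choices of $V_0$ and $(x_z)$ is at most $(2M(\eta))^h/h!$. This proves \eqref{c2}.

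The lemma follows by inserting \eqref{c2} in \eqref{c1}, since under the law $q(J)P(\eta)$ the multigraph $\eta$ is a copy of $G_k^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $(\lambda M_k^*)^h/h!\leq e^{\lambda M_k^*}$ and $2/(\lambda\delta)\leq2\rho/b$. For $h\leq j/k$, Lemma \ref{compare} and Proposition \ref{thin} thus give
\[
\E\big[e^{\lambda w(\hat S)}\I\{E_{j,h}\}\big]\leq16^j(2\rho/b)^{j/k}\,\E e^{2\lambda M_k^*}\leq16^j(2\rho/b)^{j/k}e^{5W/\Delta}.
\]
Multiply by $e^{-\lambda\beta j}=64^{-j}(2\rho/b)^{-j/k}$, and sum over $h$ and $j$. Since $W\geq\Delta$,
\[
\E e^{\lambda Z}\leq e^{5W/\Delta}\sum_{j\geq0}(j+1)4^{-j}\leq e^{6W/\Delta}.
\]
By Markov's inequality, $Z\leq2(6W+\Delta t)/(bk)$ with probability at least $1-e^{-t}$.

Given a partition $\cP$, let $S$ contain each block independently with probability $1/2$. The mean of $w(S)-\beta N(S)$ over this choice is $\{w(\cP)-\beta N(\cP)\}/2$. Hence $w(\cP)\leq2Z+\beta N(\cP)$ for every $\cP$. The theorem follows, because $\beta$ is at most an absolute constant times $(\Delta/k)(1+k^{-1}\log\rho)$.
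\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
It suffices to consider sets of size $1\leq s\leq n/2$. Choose $\varepsilon\in(0,\alpha/2)$ such that $4e\alpha^{-3/2}\sqrt\varepsilon\leq1/2$.

Suppose first that $s\leq\varepsilon n$. If $N(S)<s/2$, then more than $3s/2$ of the $2s$ draws made in $S$ land in $S$. The probability that this happens for some set of size $s$ is at most
\[
\binom ns4^s\Big(\frac s{\alpha n}\Big)^{3s/2}\leq\Big(4e\alpha^{-3/2}\sqrt{s/n}\Big)^s\leq4e\alpha^{-3/2}\sqrt{s/n}\;2^{1-s}.
\]
The sum over $s$ tends to zero. So, with probability tending to one, all these sets satisfy $N(S)\geq s/2\geq w(S)/(2n)$.

If $\varepsilon n<s<\alpha n/2$, then $w(S)\geq\varepsilon\alpha n^2/2$. Together with the hypothesis, this shows that $w(S)/n\to\infty$ uniformly over $\varepsilon n<s\leq n/2$. Since $\Delta\leq W=n$ and $\rho\leq1/\alpha$, Theorem \ref{thm2} gives $w(S)\leq C_\alpha n\{1+t+N(S)\}$ for all $S$, with probability at least $1-e^{-t}$. Letting $t\to\infty$ slowly enough, we obtain $N(S)\geq w(S)/(2C_\alpha n)$ for the remaining sets.
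\end{proof}

\end{document}
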